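\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\BP{\mathbb P}
\def\BC{\mathbb C}
\def\BF{\mathbb F}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\SL{\mathrm{SL}}
\def\ep{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Character varieties of two-bridge links]{The Kodaira dimension of character varieties of two-bridge links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petersen and Tran showed that the canonical component of the $\SL_2(\BC)$ character variety of a two component double twist link is a ruled surface. We determine the Kodaira dimension of the canonical component for all but finitely many hyperbolic two component two-bridge links. Two explicit families give ruled surfaces, and two give properly elliptic surfaces, whose geometric genus we compute. All but finitely many of the remaining links give surfaces of general type, and we determine $K^2$ for these up to a logarithmic factor.
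\end{abstract}

\thanks{2020 {\em Mathematics Classification:} Primary 57K31. Secondary 57K10, 14J27, 14J29.\\
{\em Key words and phrases: character variety, canonical component, two-bridge link, Kodaira dimension.}}

\maketitle

\section{Introduction}

Let $M$ be an orientable finite volume hyperbolic 3-manifold with two cusps. A component $X_0$ of the $\SL_2(\BC)$ character variety of $M$ through a discrete faithful character is called a {\em canonical component}. By work of Thurston \cite{Th} it is a complex surface, and one would like to place it in the Enriques--Kodaira classification. Petersen and Tran \cite{PT} did so for the complements of the double twist links $J(k,l)$, with $k$ and $l$ odd. They showed that $X_0$ is ruled, that is, birational to the product of a curve and $\BC$, and they computed the genus of the curve.

Here we consider arbitrary two component two-bridge links, taken up to mirror image. We write $L(r)$ for the two-bridge link of slope $r$, and put
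\[ [n_1,\dots,n_\ell]=\frac{1}{n_1-[n_2,\dots,n_\ell]},\qquad r_n=\frac{2n-1}{4n},\qquad r_n'=\frac{4n^2-2n-1}{8n^2-2}, \]
where $[n]=1/n$. The links $L([k,l])$ are the double twist links, and the links $L(r_n)$ are the twisted Whitehead links. Our main theorem gives the Kodaira dimension of $X_0$.

\begin{theorem}\label{thm:main}
Let $L$ be a hyperbolic two component two-bridge link with canonical component $X_0$.
\begin{enumerate}
\item If $L=L([k,l])$ or $L=L([k,j,k])$, with $k,l$ odd and $j$ even, then $X_0$ is ruled.
\item If $L=L(r_n)$ with $n\ge4$, or $L=L(r_n')$ with $n\ge 3$, then $X_0$ has Kodaira dimension one. Its geometric genus is $\lfloor n/2\rfloor-1$ in the first case and $n-2$ in the second.
\item For all but finitely many of the remaining links, $X_0$ is of general type.
\end{enumerate}
\end{theorem}

The next theorem is a quantitative form of (3), and it applies to other components as well. The {\em degree} of a two dimensional component is the degree of the map to $\BC^2$ given by the two meridian traces. The component is {\em nondegenerate} if none of a certain finite list of trace functions is constant on it (Definition~\ref{def:ladder}). Canonical components are nondegenerate.

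\begin{theorem}\label{thm:volume}
There are constants $c,N_0>0$ with the following property. Let $L$ be a two component two-bridge link not listed in (1) or (2) above, and let $V$ be a nondegenerate component of its character variety of degree $N\ge N_0$. Then $V$ is of general type, and its minimal model satisfies
\[ cN\le K^2\le 16N(1+\log_2N)^2. \]
\end{theorem}

We also show that only finitely many links have a canonical component of any given degree, and obtain the following.

\begin{corollary}\label{cor:pg}
For each $g$, only finitely many hyperbolic two component two-bridge links outside the families in (1) have $p_g(X_0)\le g$. In particular, a surface which is not ruled is birational to $X_0$ for only finitely many two-bridge links.
\end{corollary}

\begin{remark}
We expect that (3) has no exceptions, but we do not prove this, and our argument does not list the possible exceptions.
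\end{remark}

\section{Character Varieties}

We write $X_{irr}$ for the closure of the set of irreducible $\SL_2(\BC)$ characters of a link group. By a {\em component} we mean a two dimensional irreducible component of $X_{irr}$. For a hyperbolic two component link we use the following parts of Thurston's Dehn surgery theorem (see \cite{Th} and \cite[Appendix B]{BP}). A discrete faithful character is a smooth point, the meridian traces are local coordinates there, and no nontrivial peripheral element has constant trace on $X_0$. The canonical components of a link differ by sign changes and complex conjugation, so they have the same numerical invariants.

The volume of a $\BQ$-divisor $F$ on a projective surface is $\vol(F)=\limsup 2h^0(mF)/m^2$. It equals $F^2$ when $F$ is nef, and it does not decrease when a pseudo-effective divisor is added. We write $\vol(V)$ for the volume of the canonical class of a smooth projective model of $V$. This is positive exactly when $V$ is of general type, and is then $K^2$ of the minimal model. All implied constants below are absolute.

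Landes \cite{La} showed that $X_0$ is rational for the Whitehead link, and Harada \cite{Ha} treated the other arithmetic two-bridge links. The work \cite{PT} builds on the study of double twist knots in \cite{MPL}. Tran \cite{Tr} found equations for the twisted Whitehead links and raised the problem of understanding their canonical components. All of these papers start from an explicit equation. For a general two-bridge link we know neither the components of $X_{irr}$ nor their singularities. We will instead view each component as a $(\BZ/2)^2$ cover, and bound the singularities along the branch curves well enough to use adjunction.

Our use of trace identities on the Farey tessellation follows Bowditch \cite{Bo}, Maloni, Palesi and Tan \cite{MPT}, and Chesebro \cite{Ch}. Lemma~\ref{lem:sheets} is a form of Ohtsuki's description of ideal points by edge paths \cite{Oh}. The basis in Lemma~\ref{lem:basis} is modelled on an argument of Baker in arithmetic dynamics \cite{Ba}. The flip symmetry in Lemma~\ref{lem:flip} is used as in \cite{MPL,PT}.

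\section{Two-Bridge Links}

Let $r=q/p$ with $p$ even. Discarding the trivial link and the Hopf link, we may assume that $0<r<1/2$. The simple loop of slope $s$ on the bridge sphere gives a word $\omega_s$ in the upper meridians $a$ and $b$. This word has length $2\den(s)$, where $\den(s)$ is the denominator, and $a^{\pm1}$ and $b^{\pm1}$ alternate in it. The group of $L(r)$ is $\langle a,b\mid\omega_r\rangle$ \cite[Section 3]{LS}. Its quotient by $a^2$ and $b^2$ is a dihedral group in which $ab$ has order $p$.

\begin{definition}
Let $x=\tr\rho(a)$, $y=\tr\rho(b)$, $z=\tr\rho(ab)$ and $T_s=\tr\rho(\omega_s)\in\BZ[x,y,z]$. Put
\begin{gather*}
A=xy,\qquad D=4-x^2-y^2,\qquad \eta=D+Az-z^2,\\
u=(x-y)^2=4-D-2A,\qquad v=(x+y)^2=4-D+2A.
\end{gather*}
Define Chebyshev polynomials for $j\in\BZ$ by $S_{-1}=0$, $S_0=1$ and $S_{j+1}(t)+S_{j-1}(t)=tS_j(t)$, and let $C_j=S_j-S_{j-2}$.
\end{definition}

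We have $C_j(t)^2-(t^2-4)S_{j-1}(t)^2=4$. The reducible characters are given by $\eta=0$, and
\[ T_\infty=2,\qquad T_0=z,\qquad T_1=A-z,\qquad T_{1/2}=2-\eta. \]

Call a slope even or odd according to its denominator. Let $c_s=4-D$ for even $s$ and $c_s=2A$ for odd $s$. Suppose that $t$ and $t'$ are the vertices opposite a Farey edge $ss'$. The Fricke relation for a four-holed sphere with boundary traces $x,x,y,y$ (see \cite{MPT}) gives
\begin{align}
T_t+T_{t'}&=c_t-T_sT_{s'},\label{eq:sum}\\
T_tT_{t'}&=T_s^2+T_{s'}^2-c_sT_s-c_{s'}T_{s'}+A^2-2D+4.\label{eq:prod}
\end{align}
By \eqref{eq:sum} and induction, $T_s\in\BZ[A,D,z]$. For $0\le s\le 1$ it has degree $\den(s)$ in $z$ and leading coefficient $\pm1$.

Every Farey triangle has one even vertex. Erasing the edges between odd vertices leaves a tessellation by {\em quadrilaterals} $e\,o\,e'o'$ with $e,e'$ even and $o,o'$ odd.

\begin{lemma}\label{lem:Y}
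There are elements $Y_e=\sqrt\eta\,\Phi_e$, for $e$ even, with $\Phi_e\in\BZ[A,D,z]$ and $T_e=2-Y_e^2$, such that in each quadrilateral
\begin{equation}\label{eq:quad}
T_o+T_{o'}=A+Y_eY_{e'},\qquad T_oT_{o'}=Y_e^2+Y_{e'}^2-D,
\end{equation}
and such that for adjacent quadrilaterals $e\,o\,e'o'$ and $e\,o\,e''o''$
\begin{equation}\label{eq:Yrec}
Y_{e'}+Y_{e''}=T_oY_e.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y_\infty=0$ and $Y_{1/2}=\sqrt\eta$. These satisfy \eqref{eq:quad}. The dual graph of the tessellation is a tree, so we can extend by \eqref{eq:Yrec}. Assume the claims for $e\,o\,e'o'$. Then \eqref{eq:sum} gives
\[ T_{o''}=2A+(Y_e^2-2)T_o-T_{o'}=A+Y_eY_{e''}-T_o. \]
The equation $T_o^2-(A+Y_eY)T_o+Y_e^2+Y^2=D$ has the root $Y=Y_{e'}$, so its other root is $Y_{e''}$. This proves \eqref{eq:quad} for the new quadrilateral, and then $T_{e''}=2-Y_{e''}^2$ by \eqref{eq:sum}.
\end{proof}

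Since $\eta\ne0$, the recursion shows that $Y_e$ and $Y_{e'}$ cannot both vanish identically on a component. It also gives $\Phi_{1/2j}=S_{j-1}(z)$.

As $T_r=2$ on $X_{irr}$, this set lies in $\{\Phi_r=0\}$. When $x=y=0$ we have $\rho(\omega_s)=\pm\rho(ab)^{\den(s)}$. Hence $T_r=\pm C_p(z)$, and the sign is positive because $\eta=4-z^2$ divides $T_r-2$. So $\Phi_r$ specializes to $\pm S_{p/2-1}(z)$, whose roots are simple and lie in $(-2,2)$.

Now let $V$ be a component of degree $N$. It is defined by a factor $\Psi$ of $\Phi_r$ which is monic of degree $N$ in $z$. Such a factor is determined by its specialization at $x=y=0$. It is therefore invariant under $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(-x,-y)$, and so $\Psi\in\BC[u,v,z]$.

\begin{definition}
Let $W$ be the vanishing set of $\Psi$ in $\BC^3(u,v,z)$. Let $\Gamma_+$ and $\Gamma_-$ be the curves $u=0$ and $v=0$ on $W$. Let $\overline W\to\BP^2$ be the normalization in $\BC(W)$ of the projective $(u,v)$-plane.
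\end{definition}

The extension $\BC(V)=\BC(W)(\sqrt u,\sqrt v)$ has degree four. The surface $W$ is \'etale over the origin. Thus $\Gamma_+$ and $\Gamma_-$ are reduced and cross transversally in $N$ points, at which $\eta\ne0$. Replacing $\rho(a)$ by $-\rho(a)$ permutes the components, exchanges $u$ and $v$, and multiplies $T_s$ by $(-1)^{\den(s)}$. We use this symmetry to transfer statements from $\Gamma_+$ to $\Gamma_-$.

\begin{definition}\label{def:ladder}
The {\em ladder} is the union of the Farey triangles crossed by the geodesic from $\infty$ to $r$. The edges crossed are its {\em rungs}, and its vertices other than $\infty$ and $r$ are {\em inner}. The {\em width} $w(s)$ is the number of triangles of the ladder at $s$. A component is {\em nondegenerate} if $T_s$ is nonconstant on it for every inner vertex $s$.
\end{definition}

We order the vertices $\infty,0,1,1/2,\dots,r$ as they appear along the ladder. Each vertex after $1$ is the mediant of the ends of a rung, and one of these ends is the preceding vertex. A set containing an end of every rung contains the inner vertices of an edge path from $\infty$ to $r$.

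The {\em fan} of $s$ is the sequence of all its Farey neighbors, in cyclic order. If $s$ and two of its neighbors lie in the ladder, then by convexity the neighbors between them are joined to $s$ by rungs. The {\em turning number} of a path at $s$ is the number of steps in the fan from the previous vertex to the next. A path from $\infty$ with signed turning numbers $n_1,\dots,n_\ell$ ends at $\pm[n_1,\dots,n_\ell]$ modulo $\BZ$.

If $r$ is a neighbor of $0$, then $\Phi_r=S_{p/2-1}(z)$ and every component is a degenerate plane. These are the torus links, and we exclude them from now on.

\begin{lemma}\label{lem:nondeg}
Canonical components are nondegenerate.
\end{lemma}

\begin{proof}
Suppose that $s$ is inner and $T_s$ is constant on $X_0$. Evaluating at a point with $x=y=0$ shows that $T_s\in[-2,2]$. Since $0<\den(s)<p$, the word $\omega_s$ is nontrivial in the dihedral quotient. Its image under a discrete faithful representation is therefore parabolic. So $\omega_s$ is a nontrivial peripheral element with constant trace, which is impossible.
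\end{proof}

\section{The structure of $W$ at infinity}

We first show that the traces in the ladder grow at most linearly in $u$ and $v$.

\begin{lemma}\label{lem:growth}
Consider a point of $W$ over a field with a non-archimedean absolute value trivial on $\BC$, and let $\Delta=\max(1,|A|,|D|)$. Then $|T_s|\le\Delta$ for every vertex $s$ of the ladder, and $|T_sT_{s'}|\le\Delta$ for every rung $ss'$.
\end{lemma}

\begin{proof}
Suppose that the maximum $\mu$ of the $|T_s|$ exceeds $\Delta$, and let $s$ be the last vertex attaining it. Then $s$ is inner, so it lies on a rung $ss'$ with an opposite vertex $t'$ which comes after $s$. By \eqref{eq:sum} we have $|T_{s'}|\le1$. By \eqref{eq:prod} we then have $|T_tT_{t'}|=\mu^2$. Hence $|T_{t'}|=\mu$, a contradiction. The second claim now follows from \eqref{eq:sum}.
\end{proof}

\begin{lemma}\label{lem:basis}
Let $\lambda=1+\lfloor\log_2N\rfloor$. For $0\le j<N$ there is a product $b_j$ of at most $\lambda$ traces of inner vertices which has degree $j$ in $z$ and leading coefficient $\pm1$. In particular $|b_j|\le\Delta^\lambda$.
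\end{lemma}

\begin{proof}
The denominators $1,1,2,\dots,p$ in the ladder at most double at each step. So for $0<j<p$ one of them lies in $(j/2,j]$. Subtract it from $j$ and repeat.
\end{proof}

For an irreducible curve $\Gamma\subset W$, let $\deg\Gamma$ be the degree of the pullback of the line at infinity to its smooth model. For a component of $\Gamma_\pm$ this is the degree in $z$. The preimage $H$ of a general line is irreducible of degree $N$. By Lemma~\ref{lem:growth}, a quotient of two linear combinations of traces from the ladder has degree at most $\deg\Gamma$ as a function on $\Gamma$.

\begin{lemma}\label{lem:width}
Let $s$ be an inner vertex with $T_s$ nonconstant on $\Gamma$. If the traces along the fan of $s$ are not $2$-periodic on $\Gamma$, then
\[ (w(s)-4)\deg_\Gamma T_s\le2\deg\Gamma. \]
This inequality holds for $\Gamma=H$ whenever $T_s$ is nonconstant on $W$.
\end{lemma}

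\begin{proof}
Let $f_j$ be the traces along the fan, indexed so that $f_0,\dots,f_{w(s)}$ come from the ladder. By \eqref{eq:sum},
\[ f_{i+j}-f_{i-j}=S_{j-1}(-T_s)(f_{i+1}-f_{i-1}). \]
If $f_{i+1}=f_{i-1}$ for two consecutive values of $i$, then \eqref{eq:sum} makes the sequence $2$-periodic. Otherwise take $j=\lfloor (w(s)-1)/2\rfloor$ and $i\in\{j,j+1\}$ with $f_{i+1}\neq f_{i-1}$. We get $(j-1)\deg_\Gamma T_s\le\deg\Gamma$, which gives the inequality.

It remains to exclude $2$-periodicity on all of $W$. If $s$ is odd, it would give $T_s\in\{0,\pm2\}$ by \eqref{eq:Yrec}. If $s$ is even, \eqref{eq:sum} would give $f_j=2A/(T_s+2)$ for all $j$, and \eqref{eq:prod} would become $(T_s+2-x^2)(T_s+2-y^2)=0$. Both $V$ and $T_s$ are symmetric in $x$ and $y$, so $x^2=y^2$ on $V$. This is false.
\end{proof}

We now describe $\Gamma_+$ near infinity. On $u=0$ put $4-A=\ep^{-2}$. A {\em sheet} is one of the $N$ roots $z$ of $\Psi|_{u=0}$ in the field of Puiseux series in $\ep$. Given a sheet, put $\phi(\infty)=0$, and choose square roots $\phi(0)$ of $2-T_0$ and $\phi(1)$ of $2-T_1$. These extend to all slopes so that, in the notation of \eqref{eq:sum},
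\begin{equation}\label{eq:markov}
\phi(t)+\phi(t')=\phi(s)\phi(s'),\qquad \phi(t)\phi(t')=\phi(s)^2+\phi(s')^2-\ep^{-2}.
\end{equation}
Since every $c_s$ equals $2A$ on $u=0$, comparison with \eqref{eq:sum} shows that $T_s=2-\phi(s)^2$ for all $s$. If positions $0$ and $1$ in the fan of $s$ are occupied by $t_0$ and $t_1$, the value of $\phi$ in position $j$ is
\begin{equation}\label{eq:fan}
S_{j-1}(\phi(s))\phi(t_1)-S_{j-2}(\phi(s))\phi(t_0).
\end{equation}

\begin{lemma}\label{lem:rung}
On each sheet, every rung has an end at which $\phi$ is bounded.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:growth} and \eqref{eq:markov}, we have $|\phi|\le|\ep|^{-1}$ on the ladder and $|\phi(s)\phi(s')|\le|\ep|^{-1}$ on each rung. Suppose that $\phi(s)$ and $\phi(s')$ are both unbounded. Then both have absolute value less than $|\ep|^{-1}$. By \eqref{eq:markov} the later opposite vertex $t'$ has $|\phi(t')|=|\ep|^{-1}$. So $t'\ne r$, and the next rung, which is $st'$ or $s't'$, violates the bound.
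\end{proof}

Taking a shortest path, we find a {\em bounded path} for the sheet. By this we mean a path $\infty=s_0,s_1,\dots,s_\ell=r$ in the ladder on which the values $\phi_i=\phi(s_i)$ are bounded and whose unsigned turning numbers $n_i$ are at least two. For $0<i<\ell$, let $t_i$ follow $s_{i-1}$ in the fan of $s_i$ in the direction of $s_{i+1}$. Then $s_it_i$ is a rung, and by \eqref{eq:markov} the element $R_i=\ep\phi(t_i)$ satisfies
\begin{equation}\label{eq:R}
R_i^2-\ep\phi_{i-1}\phi_iR_i+\ep^2(\phi_{i-1}^2+\phi_i^2)=1.
\end{equation}
So $R_i\to\pm1$. We choose the square roots so that $R_1\to1$.

\begin{lemma}\label{lem:sheets}
For a sheet with a bounded path as above, the following hold.

a) For $0<i<\ell$ we have $\phi_i=\zeta_i+O(\ep)$, where $\zeta_i$ is a root of $S_{n_i-1}$.

b) The sheet is a Laurent series in $\ep$ over $\BQ(\zeta_1,\dots,\zeta_{\ell-1})$.

c) Let $0<h<\ell$, and let $t$ be equal or adjacent to one of $s_1,\dots,s_h$. Then $\ep^2T_t$ is the value at $(\ep,\phi_h-\zeta_h)$ of a power series in two variables which depends only on $t$, on the path and on $\zeta_1,\dots,\zeta_h$.
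\end{lemma}

\begin{proof}
By \eqref{eq:fan},
\begin{equation}\label{eq:chain}
S_{n_i-1}(\phi_i)R_i=\ep\big(\phi_{i+1}+S_{n_i-2}(\phi_i)\phi_{i-1}\big).
\end{equation}
This gives a), because $S_{n_i-1}$ has simple roots. The vertex $t_{i+1}$ has position $n_i\pm1$ in the fan of $s_i$. So by \eqref{eq:fan} the limit of $R_{i+1}$ is determined by the path, $\zeta_i$ and the limit of $R_i$. Given its limit, \eqref{eq:R} expresses $R_i$ as an element of $\BQ[\phi_{i-1},\phi_i][[\ep]]$.

The Jacobian matrix of the equations \eqref{eq:chain} is then diagonal and invertible modulo $\ep$. Since $\phi_0=\phi_\ell=0$, the formal implicit function theorem gives b). Applied to the first $h-1$ equations, it expresses $\phi_1,\dots,\phi_{h-1}$ as power series in $\ep$ and $\phi_h-\zeta_h$. With \eqref{eq:fan} this gives c).
\end{proof}

\begin{proposition}\label{prop:finite}
For each $N$, only finitely many hyperbolic two component two-bridge links have a canonical component of degree $N$.
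\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:nondeg} and~\ref{lem:width} all widths, and hence all $n_i$, are at most $2N+4$. By Lemma~\ref{lem:sheets} the coefficients of $\Psi|_{u=0}$ lie in a number field depending only on $N$. We may take the discrete faithful character to be $(x,y,z)=(2,2,z_0)$. Then $z_0$ has bounded degree over $\BQ$, and it is an algebraic integer because $\Phi_r$ has leading coefficient $\pm1$.

For each Galois conjugate $z'$ of $z_0$, the matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\z'-2&1\end{smallmatrix}\right)$ satisfy the relation $\omega_r$. They are free generators when $|z'-2|\ge4$ \cite{Br}, so $|z'-2|<4$. This leaves finitely many values of $z_0$. Each determines the link group together with $a$ and $b$, and so determines $p$.
\end{proof}

\section{Singularities and Components of $\Gamma_\pm$}

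We do not know the singularities of $W$. The following bound, proved with an auxiliary polynomial, will suffice.

\begin{proposition}\label{prop:mult}
The multiplicity of $W$ at any point of $\Gamma_+\cup\Gamma_-$ is $O(\lambda N^{19/20})$. The same bound holds for the local degree of $\overline W\to\BP^2$ at any point over the point at infinity of $u=0$ or of $v=0$.
\end{proposition}

\begin{proof}
We may assume that $N$ is large and that the point $P$ lies over $u=0$. Let $N'=\lceil\sqrt N\rceil$ and $m=\lfloor (N')^{1/10}/2\rfloor$. We will choose a nonzero linear combination $g$ of the $b_j$ with $j<N'$, regarded as a polynomial in $v$ and $z$. The components of $\Gamma_+$ on which $g$ vanishes have total degree less than $N'$. Let $\Gamma'$ be the union of the others, and let $G$ be the product of the values of $g$ on the sheets of $\Gamma'$. Then $G$ is a nonzero polynomial in $v$. On every sheet $g=O(\ep^{-2\lambda})$, so $\deg G\le\lambda N$.

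First let $P\in\Gamma_+$. As $m^2<N'$, we can choose $g$ vanishing to order $m$ at $P$. The intersection number of $\Gamma'$ and $\{g=0\}$ at $P$ is at most $\deg G$. So $\Gamma'$ has multiplicity at most $\lambda N/m$ at $P$. The multiplicity of $W$ is at most that of $\Gamma_+$, which is at most $N'+\lambda N/m$.

Now let $P$ lie at infinity. The local degree is the number of sheets converging to $P$. Fix a bounded path for one of them. For every vertex $t$ of the ladder, $T_t/A$ has no polar divisor through $P$ by Lemma~\ref{lem:growth}, so it is regular at $P$ by normality. The same holds for $T_{s_i}T_{t_i}/A$. By \eqref{eq:R} the function $T_{t_i}/A$ has value $1$ at $P$. Hence $T_{s_i}$ is regular at $P$. It follows that our path is bounded for every sheet converging to $P$, and that these sheets all have the same numbers $\zeta_i^2$.

Let $q_i=\den(s_i)$. We have $q_0=0$, $q_1=1$ and $q_{i+1}\ge n_iq_i-q_{i-1}>q_i$. Choose $h$ with $q_h<N'\le q_{h+1}$. Since
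\[ 3q_{i+1}-q_i\ge(3n_i-1)q_i-3q_{i-1}, \]
the sequence $3q_i-q_{i-1}$ is nondecreasing, and it grows by a factor of at least $5/2$ when $n_i\ge3$. So if $\nu$ is the number of $i<h$ with $n_i\ge3$, then $(5/2)^\nu\le q_h$, and $2^\nu\le(N')^{4/5}$. When $n_i=2$ we have $\zeta_i=0$. Therefore the sheets converging to $P$ give at most $2(N')^{4/5}$ different tuples $(\zeta_1,\dots,\zeta_h)$.

If $T_t$ is a factor of some $b_j$ with $j<N'$, then $t$ precedes $s_{h+1}$ in the ladder. So $t$ lies on a rung separating $\infty$ from $s_{h+1}$, and this rung contains one of $s_1,\dots,s_h$. By Lemma~\ref{lem:sheets}, for each tuple, $\ep^{2\lambda}g$ is given by a power series in two variables which depends linearly on $g$. Making all of these series vanish to order $m$ imposes at most $2(N')^{4/5}m^2<N'$ conditions. So we can choose $g$ with $g=O(\ep^{m-2\lambda})$ on every sheet converging to $P$. The nonzero polynomial $G$ does not tend to zero with $\ep$, so at most $2\lambda N/m$ of these sheets belong to $\Gamma'$. The local degree is at most $N'+2\lambda N/m$.
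\end{proof}

Next we bound the number of irreducible components of $\Gamma_\pm$. Let $\mathcal G$ be the graph with a vertex for each irreducible component of $\Gamma_+$ or $\Gamma_-$ and an edge for each of the $N$ points of $\Gamma_+\cap\Gamma_-$.

\begin{proposition}\label{prop:graph}
If $\Psi$ has total degree at least two in $u$ and $v$, then the first Betti number of $\mathcal G$ is at least $N/8-O(1)$.
\end{proposition}

\begin{proof}
We may assume that $N\ge3$, so that $z$ and $\eta$ are nonconstant on $W$. It suffices to find a subgraph in which the edges outnumber the vertices by $N/8-O(1)$. Write $w=w(0)$ and $w'=w(1/2)$.

First suppose that $w\ge19$. With $j=\lfloor w/2\rfloor$ we have $(2-T_{1/2j})/(2-T_{1/2})=S_{j-1}(z)^2$. Hence $(w-3)\deg_\Gamma z\le\deg\Gamma$ for every curve $\Gamma$ on which $\eta\not\equiv0$. Taking $\Gamma=H$, where $z$ has degree at least two, gives $w\le N/2+3$. Moreover the components of $\Gamma_\pm$ with $z$ nonconstant have degree at least $16$, so there are at most $N/8$ of them in all.

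The other components are lines on which $z$ is constant. For a line in $\Gamma_+$, apply Lemma~\ref{lem:rung} to the rung joining $1/(w-1)$ and $1/w$. By \eqref{eq:fan}, $\phi(0)$ is a root of $S_{w-2}S_{w-1}$. So on every line in $\Gamma_\pm$ we have $z=\pm2\cos(2\pi i/n)\ne\pm2$, with $i\in\BZ$ and $n\in\{w-1,w\}$. There are $n/2-1$ such values for even $n$ and $n-1$ for odd $n$. Distinct edges have distinct values of $z$, so deleting the lines removes at most $3w/2\le 3N/4+5$ edges. At least $N/4-5$ edges and at most $N/8$ vertices remain.

Now suppose that $w\le18$. A component of $\Gamma_+$ of degree one has a single point at infinity, so $T_0$ or $T_1$ is constant on it. By Lemma~\ref{lem:sheets} there are $O(1)$ possible constants, and so $O(1)$ such components.

On a component of degree two, $T_0$ and $T_1$ are nonconstant, and by Lemma~\ref{lem:rung} they have no common pole. So there are two points at infinity, a simple pole $P_0$ of $T_0$ and a simple pole $P_1$ of $T_1$. A bounded path at $P_0$ begins $\infty,1,1/2$, so $T_1(P_0)=2$. With $c=T_0(P_1)$, the function $(T_0-c)(T_1-2)$ has no poles. Since $\eta=(T_0-2)(T_1-2)$ on $u=0$, the component has the equation
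\[ (T_0-c)(T_1-2)=\eta(P_0). \]
If $w'\le11$, Lemma~\ref{lem:sheets} leaves $O(1)$ possibilities for $c$ and $\eta(P_0)$.

Suppose that $w'\ge12$. If $c\ne2$, then $\eta$ has a pole at $P_1$. There $T_{1/3}$ is bounded by Lemma~\ref{lem:rung}, while $T_1$ is not. So the traces along the fan $\dots,1,0,1/3,\dots$ of $1/2$ are not $2$-periodic, which contradicts Lemma~\ref{lem:width}. Hence $c=2$, and $\phi(1/2)$ is a nonzero constant $\zeta$. Apply Lemma~\ref{lem:rung} and \eqref{eq:fan} to the rung on which the ladder leaves this fan. At $P_0$ we get $S_{w'-2}(\zeta)S_{w'-1}(\zeta)=0$, and at $P_1$ we get $S_{w'-3}(\zeta)S_{w'-2}(\zeta)=0$. Adding these gives $S_{w'-2}(\zeta)=0$. So the components of degree two of both $\Gamma_+$ and $\Gamma_-$ lie in at most $(w'-2)/2$ fibers of $\eta$. By Lemma~\ref{lem:width} each fiber has degree at most $\deg_H\eta\le2N/(w'-4)$. These components therefore have total degree at most $5N/4$.

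In either case the number $n_2$ of components of degree two is at most $5N/8+O(1)$. So $\mathcal G$ has at most $n_2+(2N-2n_2)/3+O(1)\le7N/8+O(1)$ vertices.
\end{proof}

\section{Components of General Type}

\begin{definition}
The component $V$ is {\em special} if there are an algebraically closed field $\BF$ of transcendence degree one over $\BC$ and an embedding $\BC[W]\subset\BF[\xi]$ such that $\BF(u,v,z)=\BF(\xi)$ and $\max(\deg u,\deg v)\in\{1,2\}$.
\end{definition}

Geometrically, $W$ is then swept out by affine lines on which $u$ and $v$ have degree at most two.

\begin{proposition}\label{prop:dichotomy}
Every component satisfies $\vol(V)\le16\lambda^2N$. There are constants $c,N_0>0$ such that every component of degree $N\ge N_0$ is special or satisfies $\vol(V)\ge cN$.
\end{proposition}

\begin{proof}
Let $Z\to\overline W$ be a resolution which is an isomorphism over the origin, and on which the preimage of the three coordinate lines has simple normal crossings. Write $K=K_Z$, and let $H$ be the pullback of a line, so that $H^2=N$. Let $B$ be the sum of the curves along which $u$ or $v$ has odd order. The normalization of $Z$ in $\BC(V)$ has degree four over $Z$ and is ramified with index two over $B$. Its singularities are at worst ordinary double points, and its canonical class is the pullback of $K+\frac12B$. Hence
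\[ \vol(V)=\vol(2K+B). \]

The discriminant of $\Psi$ with respect to $z$ is $\det(b_j(z_i))^2$, where the $z_i$ are the roots. By Lemma~\ref{lem:basis} it has degree at most $2\lambda N$. The Riemann--Hurwitz formula for a general $H$ gives $K\cdot H+N\le-2N+2\lambda N+N$. Also $B\cdot H\le3N$. So
\begin{equation}\label{eq:KH}
(K+B)\cdot H\le(2\lambda+1)N,\qquad (2K+B)\cdot H\le4\lambda N.
\end{equation}
The upper bound on the volume follows from the Hodge index theorem, applied to the positive part of $2K+B$.

Now let $N$ be large. If $\Psi$ has degree one in $u$ and $v$, the fibers of $z$ show that $V$ is special. Otherwise Proposition~\ref{prop:graph} applies. The dual graph of $B$ contains $\mathcal G$. Its first Betti number is the Hodge number $h^{2,2}$ of $H^2(Z-B)$, and $F^2H^2(Z-B)=H^0(K+B)$ \cite[Section 3.2]{De}. So $h^0(K+B)\ge N/9$. Let $M$ be the moving part of $|K+B|$, which is nef.

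{\em Step 1: either the volume is large, or there is a pencil with irreducible general member $f$ such that $K+B-\frac N{40}f$ is pseudo-effective.}

If $|M|$ is composed with a pencil, then $M\equiv mf$ with $m\ge h^0(M)-1$, as required. Otherwise $|M|$ maps $Z$ onto a surface, so $M^2\ge h^0(M)-2$. If $2K+M$ is pseudo-effective, then so is
\[ 2(2K+B)-M=(2K+M)+2(K+B-M), \]
and $4\vol(V)\ge M^2\ge N/9-2$.

If $2K+M$ is not pseudo-effective, we contract extremal rays on which it is negative. These rays are $K$-negative, and $M$ remains nef when a $(-1)$-curve is contracted. We end with $\BP^2$ and $\deg M\le5$, or with a $\BP^1$-bundle whose fiber $f$ has $M\cdot f\le3$. The first case is impossible, as $h^0(M)$ is large. In the second, each general fiber imposes at most four conditions on $|M|$. So some member of $|M|$ contains $\lfloor(h^0(M)-1)/4\rfloor\ge N/40$ fibers.

{\em Step 2: the pencil is a fibration, and the strict transforms of $\Gamma_+$ and $\Gamma_-$ each meet $f$ in $d=H\cdot f$ points.}

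By \eqref{eq:KH} we have $1\le d\le40(2\lambda+1)$. The Hodge index theorem gives $f^2\le d^2/N<1$. So $f^2=0$ and the pencil has no base points.

Let $P$ be a point as in Proposition~\ref{prop:mult}. If $P$ is affine, pull back its maximal ideal from $W$. If $P$ is at infinity, pull back the maximal ideal of its image in $\BP^2$ and keep the part over $P$. On a further blow-up of $Z$ this ideal defines an effective divisor $E$ whose support contains all the curves over $P$. We have $H\cdot E=0$, and $-E^2$ is the multiplicity or the local degree, respectively \cite[Section 4.3]{Fu}. The intersection form is negative definite on $H^\perp$, and $f-\frac dNH\in H^\perp$ has square $-d^2/N$. Hence
\[ (f\cdot E)^2\le\frac{d^2}N(-E^2)=O(\lambda^3N^{-1/20})<1. \]
Since $f$ is nef, it has intersection number zero with every curve over $P$. The pullback of the line $u=0$ is the strict transform of $\Gamma_+$ plus such curves, and similarly for $v=0$. This proves the claim. In particular $B\cdot f\ge2d$.

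{\em Step 3: if $(2K+B)\cdot f>0$, then the volume is large.}

Either $K\cdot f=-2$ and $B\cdot f\ge5$, or $K\cdot f\ge0$ and $B\cdot f\ge2$. In both cases $F=K+\frac9{20}B$ satisfies $F\cdot f\ge\frac14$. The pair $(Z,\frac9{20}B)$ is klt, so we can contract curves in the fibers until $F$ is relatively nef. By the cone theorem \cite[Theorem 3.7]{KM}, each remaining $F$-negative extremal ray is spanned by a curve of $F$-degree at least $-4$. Such a curve is horizontal, so $F+4f$ is nef on the contracted surface. Its pullback $F'$ to $Z$ is nef, $F'\cdot f\ge\frac14$, and $F+4f-F'$ is effective. Since $\frac{11}2(2K+B)=10F+(K+B)$, we obtain
\[ \Big(\frac{11}2\Big)^2\vol(V)\ge\Big(10F'+\Big(\frac N{40}-40\Big)f\Big)^2\ge5\Big(\frac N{40}-40\Big). \]

{\em Step 4: if $(2K+B)\cdot f\le0$, then $V$ is special.}

Here $K\cdot f<0$, so $f$ is rational and $2d\le B\cdot f\le4$. The functions $u$ and $v$ have the same polar divisor on $f$, of degree $d$. If $d=2$, their zeros account for all of $B\cdot f$. A simple pole would be a further point of $B$, so there is one double pole. In both cases $u$ and $v$ have a single pole, of order $d\le2$. As $z$ is integral over $\BC[u,v]$, the geometric generic fiber gives the required embedding.
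\end{proof}

\section{Special Components}

We now find the links which have a nondegenerate special component. Joining the two even vertices of each quadrilateral gives a tree. Let $\infty=e_0,\ e_1=1/2,\dots,e_h=r$ be the path in this tree. Each of its edges crosses a rung, so the $e_i$ lie in the ladder. Write $Y_i=Y_{e_i}$.

Number the quadrilaterals around each inner $e_i$ by $\BZ$, always in the same rotational sense, so that number $0$ contains $e_{i-1}$. Let number $m_i$ contain $e_{i+1}$, and choose the sense so that $m_1>0$. If $h=2$ then $r=r_{m_1}$. If $h=3$ and $m_1=m_2$ then $r=r'_{m_1}$. If all $m_i=1$ then $r=1/2h$, which we have excluded.

Fix $i$, and write $Y=Y_i$ and $m=m_i$. In quadrilateral number $j$, let $U_j$ be the value $Y_e$ at the vertex $e$ opposite $e_i$. Let $\delta_j$ be the trace at its later odd vertex minus the trace at its earlier one. Lemma~\ref{lem:Y} gives $U_{j+1}+U_{j-1}=(Y^2-2)U_j+AY$ and $U_{j+1}-U_{j-1}=Y\delta_j$. Solving this recursion, we get
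\begin{equation}\label{eq:twist}
2(Y_{i+1}-Y_{i-1})=S_{m-1}(Y)\Big(C_m(Y)\delta_0+S_{m-1}(Y)\big(AY+(Y^2-4)Y_{i-1}\big)\Big).
\end{equation}
For $i=1$ we have $Y=\sqrt\eta$ and $\delta_0=T_0-T_1$, and this reads
\begin{equation}\label{eq:Y2}
Y_2=S_{m-1}(Y)\big(T_0S_m(Y)+T_1S_{m-2}(Y)\big).
\end{equation}

For the rest of this section $V$ is nondegenerate and special, and $d=\max(\deg A,\deg D)\in\{1,2\}$. By {\em constant} we now mean an element of $\BF$. The traces of inner vertices are transcendental over $\BC$. By Lemma~\ref{lem:growth} they have degree at most $d$, and
\begin{equation}\label{eq:deg}
\deg T_s+\deg T_{s'}\le d\quad\text{for every rung } ss'.
\end{equation}

\begin{lemma}\label{lem:lines}
If $d=1$ and $\eta$ is not constant, then $L(r)$ is $L([k,l])$ or $L([k,j,k])$ with $k,l$ odd and $j$ even.
\end{lemma}

\begin{proof}
For an even inner vertex $e$, the trace $T_e=2-\eta\Phi_e^2$ is not constant. So by \eqref{eq:deg} there is a path $\infty,o_1,\dots,o_\ell,r$ in the ladder with all $o_i$ odd and all $T_{o_i}$ constant. Take a shortest one. Its first and last turning numbers are odd and the others are even. We have $\ell\ge2$, and if $\ell=2$ we are done.

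Evaluating \eqref{eq:quad} at the root of $\eta$ shows that $T_{o_i}+T_{o_{i+1}}$ is independent of $i$. So $T_{o_{i-1}}=T_{o_{i+1}}$ for $1<i<\ell$. Fix such an $i$, and list the values $Y_e$ at the even neighbors of $o_i$ as $y_j$. Index them so that $o_{i-1}$ lies between positions $0$ and $1$, and $o_{i+1}$ lies between positions $n$ and $n+1$, where $n>0$. By \eqref{eq:quad}, the pair $(y_n,y_{n+1})$ is $\pm(y_0,y_1)$ or $\pm(y_1,y_0)$.

The nonzero sequence $y_j$ satisfies the recursion \eqref{eq:Yrec}, whose characteristic roots are transcendental over $\BC$. So it has at most one zero term, and the first alternative is impossible. Hence $y_{n+1-j}=\pm y_j$ for all $j$. Let $\sigma_i$ be the reflection of the Farey tessellation which fixes $o_i$ and exchanges $o_{i-1}$ and $o_{i+1}$. It preserves parity, and it preserves the traces on a triangle. By \eqref{eq:sum} it preserves all traces.

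Thus $\sigma_2(\infty)$ is an even neighbor of $o_3$ with trace $2$, and as above there is only one such neighbor. If $\ell\ge4$, it is therefore fixed by $\sigma_3$, and so lies between $o_2$ and $o_4$ in the fan of $o_3$. It is then an inner vertex, contrary to nondegeneracy. So $\ell=3$ and $\sigma_2(\infty)=r$, and the turning numbers have the form $k,j,k$.
\end{proof}

\begin{lemma}\label{lem:const}
If $d=2$ or $\eta$ is constant, then all $Y_i$ are constant.
\end{lemma}

\begin{proof}
If $\eta$ is constant, every $Y_e$ lies in $\BF[\xi]$. For $d=1$ the claim follows, since $\deg Y_i^2\le1$. So let $d=2$.

Suppose that $T_o$ is constant for $o=0$ or $o=1$. By Lemma~\ref{lem:Y}, the traces of the neighbors of $o$ have the forms $2-\eta S_{j-1}(T_o)^2$ and $A-T_o+\eta S_{j-1}(T_o)S_j(T_o)$. Let $tt'$ be the first rung not containing $o$. Its ends are consecutive neighbors of $o$, so $\eta$, $A$ and $D=\eta-AT_o+T_o^2$ are affine functions of $T_t$ and $T_{t'}$ over $\BF$. One of these two traces must have degree two, and the other is constant by \eqref{eq:deg}. Then $u$, $v$ and $z$ are functions of a single quadratic polynomial, contrary to $\BF(u,v,z)=\BF(\xi)$.

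So \eqref{eq:deg} gives $\deg T_0=\deg T_1=1$, $\deg A\le1$ and $\deg\eta\le1$. If $\deg\eta=1$, then \eqref{eq:Y2} gives $\deg Y_2^2\ge3$, which is impossible. So $\eta$ and $Y_1$ are constant.

Suppose that $Y_i$ is constant and $Y_{i+1}$ is not. Then $e_{i+1}$ is inner and $\deg Y_{i+1}=1$. A rung joins $e_{i+1}$ to an odd vertex $o$ of the quadrilateral containing $e_i$ and $e_{i+1}$, and $T_o$ is constant by \eqref{eq:deg}. By Lemma~\ref{lem:Y}, every vertex in the fan of $o$ from $e_{i+1}$ onward has a trace of degree two. But the ladder either ends at one of these vertices or has a rung joining two of them. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:parabolas}
If all $Y_i$ are constant, then $r=r_n$ or $r=r_n'$ for some $n\ge2$.
\end{lemma}

\begin{proof}
We may assume that $h\ge3$. Let $g_m(t)=tS_{m-1}(t)/C_m(t)$. This is an even function with $g_m(2)=m$ and $g_m(\infty)=\pm1$, and it is independent of $t$ only for $m=\pm1$. Put
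\[ \alpha_i=g_{m_i}(Y_i),\qquad \beta_i=S_{m_i-1}(Y_i),\qquad I_i=\frac{Y_{i-1}+Y_{i+1}}{Y_i\beta_i^2}. \]
Apply \eqref{eq:twist} in both directions around $e_i$, and use $C_{m_i}(Y_i)^2=(Y_i^2-4)\beta_i^2+4$. This gives
\[ -\delta_0=\alpha_iA+\frac{Y_{i-1}Y_i}{\alpha_i}-2\alpha_iI_i,\qquad \delta_{m_i}=\alpha_iA+\frac{Y_iY_{i+1}}{\alpha_i}-2\alpha_iI_i. \]
If $A$ were constant, then $z$ and $D$ would be constant by the first formula with $i=1$. So $A$ is not constant. Now $\delta_{m_i}$ at $e_i$ equals $-\delta_0$ at $e_{i+1}$. It follows that all the $\alpha_i$ have a common value $\alpha$, and that all the $I_i$ are equal. If $\alpha\in\BC$ then all $m_i=1$, which is excluded. So $\alpha$ is transcendental and all $|m_i|\ge2$.

We have $\beta_i^{-2}=1+Y_i^2(\alpha^{-2}-1)/4$, so the equation $I_1=I_2$ becomes
\begin{equation}\label{eq:Y3}
Y_1Y_3=(Y_2^2-Y_1^2)\beta_2^2.
\end{equation}
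If $h=3$ then $Y_3=0$ and $Y_1^2=Y_2^2$. Hence $g_{m_1}=g_{m_2}$, so $m_1=m_2$, as required.

Suppose that $h\ge4$. Choose a valuation of $\BF$, trivial on $\BC$, with $\ord\alpha=1$. For $i=1,2,3$, the residue of $Y_i$ is a zero of $g_{m_i}$, and hence a simple root of $S_{m_i-1}$. The pair $(\ord Y_i,\ord\beta_i)$ is $(0,1)$ if this root is nonzero, and $(\frac12,\frac12)$ otherwise. So the left side of \eqref{eq:Y3} has order at most one, and the right side has order at least one. Equality forces $\ord Y_1=\ord Y_2=\frac12$, and then the right side has order at least two. This is a contradiction.
\end{proof}

We have $r_2=[3,3]$, $r_3=[3,2,3]$ and $r_2'=[3,4,3]$. So these three lemmas show that a link with a nondegenerate special component is listed in Theorem~\ref{thm:main}(1) or (2). Theorem~\ref{thm:volume} now follows from Proposition~\ref{prop:dichotomy}. Together with Lemma~\ref{lem:nondeg} and Proposition~\ref{prop:finite}, it gives Theorem~\ref{thm:main}(3).

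\section{The Ruled and Elliptic Families}

It remains to prove parts (1) and (2) of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:flip}
If a reflection $\sigma$ of the Farey tessellation exchanges $\infty$ and $r$, then $T_{\sigma(s)}=T_s$ on $X_0$ for all $s$.
\end{lemma}

\begin{proof}
The reflection is induced by an orientation preserving homeomorphism of $(S^3,L)$ which exchanges the two sides of the bridge sphere. After composing with an involution which fixes all slopes, we may assume that it preserves each component of $L$. The induced automorphism of the character variety then preserves $x$ and $y$. By Mostow rigidity it fixes a discrete faithful character up to a sign change, and the sign change is trivial because $x,y\ne0$. Since $x$ and $y$ are local coordinates there, it is the identity on $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For the double twist links this is the theorem of Petersen and Tran \cite{PT}. Let $r=[k,j,k]$. As $L$ is hyperbolic, we may assume that $k=2m+1\ge3$ and $|j|=2n\ge2$. The corresponding path begins $\infty,0,1/k$. Put $t=T_{1/k}$, and list the values $y_i$ around $1/k$ as in the proof of Lemma~\ref{lem:lines}. Then $(y_0,y_1)=\sqrt\eta\,(P,Q)$, where $\{P,Q\}=\{S_{m-1}(z),S_m(z)\}$. Lemma~\ref{lem:flip} gives $y_{n+1}^2=y_0^2$ on $X_0$, that is,
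\[ \big(S_n(t)Q-S_{n-1}(t)P\big)^2=P^2. \]
So $t$ is algebraic over $\BC(z)$. By \eqref{eq:quad} we have $t=xy-z+\eta PQ$. For general fixed $z$ and any fixed $t$, this is a conic in $x$ and $y$. Thus $X_0$ is covered by rational curves, and so it is ruled.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
On $X_0$ we have $Y_2=\theta Y_1$, where $\theta=0$ for $r=r_n$, and $\theta=\pm1$ for $r=r_n'$ by Lemma~\ref{lem:flip}. By \eqref{eq:Y2}, replacing $\rho(a)$ by $-\rho(a)$ changes the sign of $\theta$, so we may assume that $\theta\in\{0,1\}$. Write
\[ S=S_{n-1}(\sqrt\eta),\qquad C=C_n(\sqrt\eta),\qquad \alpha=\sqrt\eta\,S/C,\qquad R=SC/\sqrt\eta. \]
Then $\alpha\in\BC(\eta)$, and $R\in\BC[\eta]$ has degree $n-1$. By \eqref{eq:twist},
\[ 2z-A=\delta_0=\frac{2\theta}R-\alpha A,\qquad u=4-\eta+\frac{A^2-\delta_0^2}4-2A,\qquad v=u+4A. \]
So $\BC(X_0)=\BC(\eta,A,\sqrt u,\sqrt v)$, where $u$ and $v$ are quadratic polynomials in $A$ over $\BC(\eta)$. Their discriminants are
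\[ \Delta_u=\Delta_v=\frac{4\eta}{C^2}\quad(\theta=0),\qquad\qquad \Delta_u=\frac1{R^2},\quad\Delta_v=\frac{1+8S^2}{R^2}\quad(\theta=1). \]

The generic fiber of $\eta$ is thus an intersection of two quadrics $Q_1$ and $Q_2$ in $\BP^3$. Such a curve is smooth of genus one if the curve $t^2=\det(sQ_1+Q_2)$ is, and the two then have the same Jacobian \cite{An}. Here the determinant is a constant times $s\big(\Delta_us^2+(\Delta_u+\Delta_v-16)s+\Delta_v\big)$. So for any $\gamma\in\BC(\eta)^*$ the Jacobian is
\[ t^2=s(s^2+a_2s+a_4),\qquad a_2=\gamma^2(\Delta_u+\Delta_v-16),\qquad a_4=\gamma^4\Delta_u\Delta_v. \]
We choose $\gamma$ as follows.
\[
\begin{array}{l|c|c|c|c}
&\gamma&a_2&a_4&\deg_\eta a_2\\ \hline
\theta=0,\ n\text{ even}&C/2&2\eta-4C^2&\eta^2&n\\
\theta=0,\ n\text{ odd}&C/(2\sqrt\eta)&2-4C^2/\eta&1&n-1\\
\theta=1&R&2+8S^2-16R^2&1+8S^2&2n-2
\end{array}
\]
In each case $\deg a_4<2\deg a_2$, so $a_4(a_2^2-4a_4)\ne0$ and the curve is smooth. The roots of $1+8S^2$ are simple, because the critical values of $S_{n-1}$ are real. So $a_4$ has no zero of order four or more, and the equation is minimal over $\BC[\eta]$. The Jacobian surface therefore has $\chi(\mathcal O)=\frac12\deg a_2$. The relatively minimal model of $X_0$ has the same $\chi(\mathcal O)$ \cite[Chapter I]{FM}. This number $\chi$ is $\lfloor n/2\rfloor$ for $r_n$ and $n-1$ for $r_n'$. It is positive and the base is $\BP^1$, so the irregularity is zero and $p_g=\chi-1$.

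Finally we examine the fiber over $\eta=\infty$. We have $1-\alpha^2=4(1-S^2)/C^2\sim-4/\eta$. So, as polynomials in $A'=A/\eta$ over $\BC[[1/\eta]]$, the elements $u/\eta$ and $v/\eta$ reduce to $-(A'+1)^2$ and $-(A'-1)^2$. These have no common zero in $\BP^1$. At each point of $\BP^1$ over $\BC((1/\eta))$, one of the two homogenized quadratics $u$ and $v$ therefore has odd valuation. So the generic fiber has no point over this field, and the fiber at infinity is a multiple fiber.

By Kodaira's formula \cite[Section V.12]{BHPV}, the canonical class is numerically $\chi-2+\sum(1-1/\mu_i)$ times a fiber, where the $\mu_i$ are the multiplicities of the multiple fibers. In the stated ranges $\chi\ge2$, so this coefficient is positive. Hence the Kodaira dimension is one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pg}]
For the links in (2) this follows from the formulas for $p_g$. For the links in (3), Theorem~\ref{thm:volume} and Proposition~\ref{prop:finite} show that $\vol(X_0)$ tends to infinity. A minimal surface of general type satisfies the Bogomolov--Miyaoka--Yau inequality $K^2\le9\chi(\mathcal O)\le9(1+p_g)$ \cite[Section VII.4]{BHPV}, so $p_g$ tends to infinity as well.
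\end{proof}

\end{document}
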